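# A short proof that planar graphs of girth five have fractional vertex-arboricity bounded away from two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Kardoš, Kelly and Postle proved that every planar graph of girth at least five has fractional vertex-arboricity at most $2-1/324$. We prove the stronger bound $2-1/12$ using one extremal choice and one degree count, with no discharging and no reducible configurations. A few more lines give $2-1/6$.

## 1. Introduction

Graphs are finite and simple. A set of vertices is *acyclic* if it induces a forest. A *fractional $k$-arborization* of $G$ assigns to each vertex $v$ a set $\phi(v)\subseteq(0,k)$ of Lebesgue measure one, so that $\{v:\alpha\in\phi(v)\}$ is acyclic for every $\alpha$. The *fractional vertex-arboricity* $\operatorname{va}_f(G)$ is the infimum of the $k$ for which such an assignment exists.

**Previous results.** Planar graphs of girth at least five can be partitioned into two induced forests (see Raspaud and Wang [7]), so they satisfy $\operatorname{va}_f\le 2$. Bonamy, Kardoš, Kelly and Postle [3] improved this to $2-1/324$. They conjectured that the optimal bound is $10/7$, which the dodecahedron attains. Their proof develops a list version of fractional arborization, uses it to show that two families of configurations are reducible, and finishes by discharging. I know of no other proof of their theorem and no earlier improvement of its constant.

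Kelly and Liu [5] and, independently, Shi and Xu [8] showed that these graphs have an induced forest on at least two thirds of their vertices. This does not give an upper bound on $\operatorname{va}_f$. Without a girth condition, planar graphs can have $\operatorname{va}_f>2$, as shown by Naserasr, Pham, Pujol and Zhou [6].

**What is new.** We deduce the theorem of [3], with a better constant, from a general inequality that has a short proof. Let $\rho(G)$ be the maximum of $|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

**Theorem 1.** *Let $g\ge3$. If $G$ has girth at least $g$ and is not a forest, then*
$$\operatorname{va}_f(G)\le \rho(G)+\frac1{g-1}.$$

**Corollary 2.** *Every planar graph $G$ of girth at least five satisfies*
$$\operatorname{va}_f(G)\le 2-\frac1{12}<2-\frac1{324}.$$

*Proof of Corollary 2.* Forests have $\operatorname{va}_f\le1$, so assume that $G$ is not a forest. By Euler's formula, a planar graph of girth at least five that has $n$ vertices, $m$ edges and at least one cycle satisfies
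$$3m\le 5(n-2). \tag{1}$$
A nonempty forest has fewer edges than vertices. Hence $\rho(G)<5/3$, and Theorem 1 gives $\operatorname{va}_f(G)\le 5/3+1/4=23/12$. ∎

**Credit for the method.** Estimating minimal feedback vertex sets, the complements of maximal acyclic sets, with degree-based weights is an idea from the approximation algorithms of Becker and Geiger [2] and of Bafna, Berman and Fujito [1]; see also [4]. Step 2 below is a count of this kind. Step 1 is a standard type of perturbation argument, which takes the place of the weight-reduction step in those algorithms. No result from these papers or from [3] is used.

## 2. Proof of Theorem 1

We use the usual probabilistic view of fractional colouring. Suppose $F$ is a random acyclic set with $\Pr(v\in F)\ge p>0$ for every vertex $v$. Partition $(0,1/p)$ into intervals $I_A$ of length $\Pr(F=A)/p$, one for each possible value $A$ of $F$. Let $\phi(v)$ be a subset of $\bigcup_{A\ni v}I_A$ of measure one. Then $\phi$ is a fractional $(1/p)$-arborization, so $\operatorname{va}_f(G)\le1/p$.

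Choose the distribution of $F$ to maximize
$$p=\min_{v\in V(G)}\Pr(v\in F),$$
and, subject to this, to minimize the size of
$$U=\{v\in V(G):\Pr(v\in F)=p\}.$$
The maximum exists by compactness. We have $p>0$, since a uniformly random single vertex is a candidate for $F$. We have $p<1$, since $G$ contains a cycle.

Put $H=G[U]$, and write $d(v)$ for the degree of $v$ in $H$. Below, "maximal" means maximal under inclusion.

**Step 1. With probability one, $F\cap U$ is a maximal acyclic set of $H$.**

Otherwise there are a set $A$ with $\Pr(F=A)>0$ and a vertex $u\in U\setminus A$ such that $A'=(A\cap U)\cup\{u\}$ is acyclic. Move a sufficiently small amount of probability from $A$ to $A'$. The probability of $u$ rises above $p$, the other vertices of $U$ keep probability $p$, and the vertices outside $U$ stay above $p$. If $U=\{u\}$, this increases $p$; otherwise it keeps $p$ and shrinks $U$. Either outcome contradicts our choice, which proves Step 1.

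Since $p<1$, each vertex of $U$ is therefore missed by some maximal acyclic set of $H$, and so lies on a cycle of $H$. Thus $d(v)\ge2$ for all $v\in U$. Define
$$w(v)=\frac{d(v)}2+\frac1{g-1}\ \ge 1\qquad(v\in U),$$
and write $w(X)=\sum_{v\in X}w(v)$.

**Step 2. Every maximal acyclic set $A$ of $H$ satisfies $w(A)\ge|U|$.**

For the vertex set $T$ of a component of the forest $H[A]$, let $B_T$ be the set of vertices of $U\setminus A$ with at least two neighbours in $T$. Adding any vertex of $U\setminus A$ to $A$ creates a cycle, so the sets $T\cup B_T$ cover $U$. It therefore suffices to show, for each $T$, that
$$w(T)\ge |T|+|B_T|. \tag{2}$$

If $B_T$ is empty, this holds because $w\ge1$. Otherwise a vertex of $B_T$ forms a cycle with a path in $T$, so $|T|\ge g-1$. There are $|T|-1$ edges inside $T$ and at least $2|B_T|$ edges leaving it, so
$$\frac12\sum_{v\in T}d(v)\ \ge\ |T|+|B_T|-1. \tag{3}$$
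Adding the inequality $|T|/(g-1)\ge1$ to (3) gives (2).

**Step 3. Take expectations.**

Every vertex of $U$ lies in $F$ with probability exactly $p$. By Steps 1 and 2,
$$|U|\ \le\ \mathbb E\,[w(F\cap U)]\ =\ p\,w(U).$$
Hence
$$\operatorname{va}_f(G)\ \le\ \frac1p\ \le\ \frac{w(U)}{|U|}\ =\ \frac{|E(H)|}{|U|}+\frac1{g-1}\ \le\ \rho(G)+\frac1{g-1}. \qquad ∎$$

This completes the proof of Corollary 2, and so of the main theorem of [3].

## 3. Two complements

Neither of the following is needed for the proof above.

**Sharpness of Theorem 1.** Let $a(G)$ be the largest size of an acyclic set. Integrating $|\{v:\alpha\in\phi(v)\}|$ over $\alpha$ shows that $\operatorname{va}_f(G)\ge |V(G)|/a(G)$. Therefore
$$\operatorname{va}_f(C_g)\ge 1+\frac1{g-1}\qquad\text{and}\qquad \operatorname{va}_f(K_n)\ge\frac{n-1}2+\frac12\quad(n\ge3).$$
So Theorem 1 holds with equality for all cycles and for all complete graphs on at least three vertices.

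**A better planar constant.** One can also apply Euler's formula inside Step 2.

**Theorem 3.** *Every planar graph $G$ of girth at least five satisfies $\operatorname{va}_f(G)<2-1/6$.*

*Proof.* We may assume that $G$ is not a forest. Take $F$, $p$, $U$ and $H$ as in Section 2, but use the weights
$$w(v)=\frac{7d(v)+6}{16}.$$
We check that (2) still holds. Write $t=|T|$ and $b=|B_T|$. Since $d(v)\ge2$, we have $w\ge1$, which settles the case $b=0$.

If $b>0$, then $H[T\cup B_T]$ contains a cycle and has at least $t-1+2b$ edges. By (1), $3(t-1+2b)\le5(t+b-2)$, which rearranges to
$$3t\ge t+b+7.$$
Adding seven times (3) gives
$$8w(T)=\frac72\sum_{v\in T}d(v)+3t\ \ge\ 8(t+b),$$
which is (2). As in Step 3, and using $|E(H)|/|U|<5/3$, we obtain
$$\operatorname{va}_f(G)\le\frac{w(U)}{|U|}=\frac78\cdot\frac{|E(H)|}{|U|}+\frac38<\frac78\cdot\frac53+\frac38=\frac{11}6. \qquad ∎$$
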